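\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\E}{\mathbb{E}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\Id}{\mathrm{id}}
\newcommand{\svf}{\textsc{svf}}
\newcommand{\cleq}{\leq_{\mathrm{cx}}}

\title[Short proofs for the smallest-variance-first rule]{A short proof of the performance guarantees\\ for the smallest-variance-first rule}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\sc Abstract.}
The smallest-variance-first (\svf{}) rule books patients in increasing order of the variance of their service times. For appointment slots equal to the mean service times, de Kemp, Mandjes and Olver proved that \svf{} is within a factor $4$ of optimal under a dilation ordering (a factor $2$ for symmetric distributions), and that it is asymptotically optimal under a Lyapunov condition. We derive these results from one elementary lemma: the expected maximum of a centered random walk equals the expected absolute value of its endpoint, up to an error of at most the expected largest step. The lemma is proved by reading the walk from both ends. No reflection, symmetrization, truncation, martingale limit theorem or invariance principle is needed. The argument gives the factor $2$ without symmetry, and we show that this factor is best possible.

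\medskip
\noindent{\sc Subject classification.} Appointment sequencing; approximation ratios; maxima of random walks.

\section{Introduction}

A doctor who sees several patients in a session wants to keep both their waiting times and her own idle time small. Two decisions affect these: the lengths of the appointment slots (\emph{scheduling}) and the order of the patients (\emph{sequencing}). Good sequences are hard to compute \cite{Ahmadi}, and a common substitute is the \svf{} rule, which puts the least variable patients first. Its quality is measured by the \emph{approximation ratio}, its cost divided by the cost of the best sequence.

De Kemp, Mandjes and Olver \cite{KMO} gave the first bounds on this ratio. Their main results concern \emph{mean-based} schedules, in which every slot is as long as the mean service time of its patient, and are the following (numbering refers to the arXiv version).
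\begin{itemize}
\item If the service times are ordered by dilation, the ratio is at most $4$, and at most $2$ if they are also symmetric \cite[Theorems 3.3 and 3.4]{KMO}.
\item Under a Lyapunov condition, and without any ordering, the ratio tends to $1$ as the number of patients grows \cite[Theorem 4.2]{KMO}.
\end{itemize}
A waiting time is the maximum of a random walk, and their proofs estimate it through the reflection principle. Reflection changes the law of an asymmetric step, and much of the work goes into repairing this. For the first result the steps are symmetrized, at the price of a factor $2$. For the second, two reflected walks are introduced, the martingale central limit theorem of Heyde and Brown \cite{HB} is applied, and the overshoot is controlled by truncating the steps and then correcting for the resulting change in means and variances.

\subsection{Main contributions}
We replace all of this by one estimate, Lemma~\ref{lem:key}. If $S_0=0,S_1,\dots,S_k$ is a walk with independent mean-zero steps $Y_1,\dots,Y_k$, then
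\begin{equation}\label{eq:key}
\E|S_k|-\E\max_{1\leq i\leq k}|Y_i|\;\leq\;\E\max_{0\leq j\leq k}S_j\;\leq\;\E|S_k|.
\end{equation}
Both inequalities come from a single pathwise construction. The point of \eqref{eq:key} is that its outer terms depend on \emph{which} patients have been served, but not on their order.

In Section~\ref{sec:bounds} we prove \eqref{eq:key} and deduce that the ratio is at most $2$ under the dilation ordering alone. This contains Theorems 3.3 and 3.4 of \cite{KMO}, as well as the intermediate bound of their Theorem 3.11. An example shows that $2$ cannot be lowered, which closes the gap between $1.52$ and $4$ left open there.

In Section~\ref{sec:asymptotic} we deduce asymptotic optimality, under the same hypothesis as in \cite{KMO}. The only outside result used in the proof is Lyapunov's central limit theorem for the sum $S_k$.

We do not revisit the refinement for normal distributions in \cite{KMO}, or the results there on optimally-spaced schedules.

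\subsection{Further related work}
For two patients \svf{} is optimal under the dilation ordering \cite{Gupta}, but in general it need not be optimal \cite{Kong}. The model, the slot-by-slot comparison of waiting times, the use of the convex order, and the monotonicity argument that disposes of the first few slots in Section~\ref{sec:asymptotic} are all taken from \cite{KMO}. We prove what we need of them.

The upper bound in \eqref{eq:key} is known. It is a special case of a prophet inequality of Choi and Klass \cite{CK}, which followed work of Klass \cite{Klass} on identically distributed steps; it is not used in \cite{KMO}. Choi and Klass state their result also under the weaker hypothesis $\E[Y_i\mid Y_j,\,j\neq i]=0$, which is the property that our argument exploits. We have not compared their proof with ours, and claim no priority for this half of the lemma. We are not aware of an earlier source for the two-sided estimate, and it is the lower bound that makes the asymptotic result easy.

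Our construction is a relative of Feller's rearrangement of the steps of a walk according to the signs of the partial sums \cite[Section XII.8]{Feller}; see also \cite{Bertoin,PT}. As an algorithm it is the familiar two-pointer sweep. Finally, the limit of the expected maximum could also be obtained from the invariance principle \cite{EK,Prokhorov} and a maximal inequality. That route leaves the treatment of the maximum to a functional limit theorem, which \eqref{eq:key} makes unnecessary.

\section{Model and preliminaries}

There are $n$ patients, with independent service times $B_1,\dots,B_n$ having means $\mu_i$ and finite variances $\sigma_1^2\leq\dots\leq\sigma_n^2$. Write $X_i:=B_i-\mu_i$. A sequence is a permutation $\tau$ of $\{1,\dots,n\}$, with patient $\tau(i)$ in slot $i$, so that \svf{} is the identity $\Id$. Slot $i$ has length $\mu_{\tau(i)}$.

\subsection{Performance metrics}
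Let $x^+:=\max\{x,0\}$ and $x^-:=\max\{-x,0\}$. The waiting time in slot $i$ and the idle time before it are given by $W^\tau_1=I^\tau_1=0$ and Lindley's recursion
\begin{equation}\label{eq:lindley}
W^\tau_{i+1}=(W^\tau_i+X_{\tau(i)})^+,\qquad I^\tau_{i+1}=(W^\tau_i+X_{\tau(i)})^-.
\end{equation}
For a weight $\omega\in(0,1)$, the cost and the approximation ratio are
\[
C_\omega(\tau):=\omega\sum_{i=1}^n\E I^\tau_i+(1-\omega)\sum_{i=1}^n\E W^\tau_i,
\qquad
\varrho_\omega:=\frac{C_\omega(\Id)}{\min_\tau C_\omega(\tau)},
\]
where $0/0$ is read as $1$.

\subsection{Preliminaries}
By \eqref{eq:lindley}, $\E W^\tau_{i+1}-\E W^\tau_i=\E I^\tau_{i+1}\geq0$. Hence $\E W^\tau_i$ is nondecreasing in $i$, and
\begin{equation}\label{eq:cost}
C_\omega(\tau)=\omega\,\E W^\tau_n+(1-\omega)\sum_{i=1}^n\E W^\tau_i.
\end{equation}
Unrolling \eqref{eq:lindley} gives
\begin{equation}\label{eq:walk}
W^\tau_{k+1}=\max_{0\leq j\leq k}\ \sum_{i=1}^{j}X_{\tau(k+1-i)}.
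\end{equation}
This is the maximum of a walk with independent mean-zero steps, whose endpoint is
\[
S^\tau_k:=X_{\tau(1)}+\dots+X_{\tau(k)}.
\]

We write $X\cleq X'$ if $\E\phi(X)\leq\E\phi(X')$ for every convex $\phi$ for which the expectations exist. The following assumption is used in Section~\ref{sec:bounds} only.

\begin{assumption}[dilation ordering]\label{as:dil}
$X_1\cleq X_2\cleq\dots\cleq X_n$.
\end{assumption}

\section{A sharp bound under mean-based schedules}\label{sec:bounds}

We first give an example that shows which constant to aim for. It plays no role in the proofs of the theorems.

\begin{example}\label{ex:tight}
Let $m\geq1$, $n=m+2$ and $p\in(0,1)$. Let $U_1,\dots,U_n,U'_{m+1},U'_{m+2}$ be independent, each equal to $1/p-1$ with probability $p$ and to $-1$ otherwise. Put
\[
X_i=U_i\quad(i\leq m),\qquad X_i=U_i-mU'_i\quad(i=m+1,m+2),
\]
and take the $\mu_i$ large enough to make the service times positive. Assumption~\ref{as:dil} holds by Jensen's inequality. Let $\tau$ be the sequence $(m+1,1,2,\dots,m,m+2)$. We check in Appendix~\ref{app} that $\E W^{\Id}_n\to2m$ and $\E W^\tau_n\to m+1$ as $p\to0$. By \eqref{eq:cost}, letting $\omega\to1$, then $p\to0$, and then $m\to\infty$ makes $C_\omega(\Id)/C_\omega(\tau)$ tend to $2$.
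\end{example}

No instance is worse than this.

\begin{theorem}\label{thm:two}
Under Assumption~\ref{as:dil}, $\varrho_\omega\leq2$.
\end{theorem}

The following lemma is the key to this theorem and to the one in the next section.

\begin{lemma}\label{lem:key}
Let $Y_1,\dots,Y_k$ be independent with mean zero. Put $S_j:=Y_1+\dots+Y_j$ (with $S_0=0$), $M:=\max_{0\leq j\leq k}S_j$ and $D:=\max_{1\leq i\leq k}|Y_i|$. Then
\[
\E|S_k|-\E D\leq\E M\leq\E|S_k|.
\]
\end{lemma}

\begin{proof}
It suffices to find a random index $T$ such that
\begin{equation}\label{eq:path}
\E S_T=0\qquad\text{and}\qquad S_T+|S_k|-D\leq M\leq S_T+|S_k|.
\end{equation}
Start a left pointer at $\ell=0$ and a right pointer at $r=k$. Their \emph{heights} are the sums
\[
a:=S_\ell=Y_1+\dots+Y_\ell,\qquad b:=S_r-S_k=-(Y_{r+1}+\dots+Y_k).
\]
As long as $\ell<r$, move the lower pointer one place inwards: increase $\ell$ if $a\leq b$, and decrease $r$ otherwise. Let $T$ be the index where the pointers meet.

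Exactly one pointer crosses the gap between $i-1$ and $i$, and until then neither height involves $Y_i$. So the event $\{T\geq i\}$ that it is the left pointer is determined by $(Y_j)_{j\neq i}$. Hence
\[
\E S_T=\sum_{i=1}^k\E\big[Y_i\mathbf 1_{\{T\geq i\}}\big]=\sum_{i=1}^k\E Y_i\;\p(T\geq i)=0.
\]

Next, let $h:=\max\{a,b\}$, and let $a^*$ and $b^*$ be the greatest heights that the left and right pointer have had so far. We claim that at all times
\begin{equation}\label{eq:inv}
a^*,\,b^*\in[h-D,\,h].
\end{equation}
At the start $a^*=b^*=h=0$. Suppose the left pointer moves, from height $a\leq b=h$ to height $a'$; a move of the right pointer is handled in the same way. If $a'\leq h$, then $h$ does not change and \eqref{eq:inv} persists. If $a'>h$, then $h$ and $a^*$ both become $a'$, while $a'>b^*\geq b\geq a\geq a'-D$. This proves \eqref{eq:inv}.

When the pointers meet, $h=\max\{S_T,S_T-S_k\}=S_T+S_k^-$. Every index has been visited by a pointer, so $M=\max\{a^*,\,b^*+S_k\}$. By \eqref{eq:inv}, $M$ therefore lies between $h+S_k^+-D$ and $h+S_k^+$. Since $h+S_k^+=S_T+|S_k|$, this gives \eqref{eq:path}.
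\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
Fix $\tau$ and $k$, and list $\tau(1),\dots,\tau(k)$ in increasing order as $j_1<\dots<j_k$. Then $j_i\geq i$, so $X_i\cleq X_{j_i}$. For any integrable $V$ the function $x\mapsto\E|x+V|$ is convex. Replacing the summands $X_i$ of $S^{\Id}_k$ one at a time by independent copies of $X_{j_i}$ therefore gives $\E|S^{\Id}_k|\leq\E|S^\tau_k|$. By Lemma~\ref{lem:key} and \eqref{eq:walk}, and because $S^\tau_k$ has mean zero,
\[
\E W^{\Id}_{k+1}\leq\E|S^{\Id}_k|\leq\E|S^\tau_k|=2\,\E(S^\tau_k)^+\leq2\,\E W^\tau_{k+1}.
\]
Now \eqref{eq:cost} yields $C_\omega(\Id)\leq2\,C_\omega(\tau)$.
\end{proof}

\section{Asymptotic optimality under mean-based schedules}\label{sec:asymptotic}

Now suppose that for every $n$ we are given an instance $\boldsymbol B_n=(B_{n,1},\dots,B_{n,n})$, with centered service times $X_{n,i}$ and variances $\sigma_{n,1}^2\leq\dots\leq\sigma_{n,n}^2$. The quantities $W^\tau_i$ and $S^\tau_k$ refer to the $n$th instance, as does the standard deviation of $S^\tau_k$,
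\[
\Sigma^\tau_k:=\Big(\sum_{i=1}^k\sigma_{n,\tau(i)}^2\Big)^{1/2}.
\]
In place of the dilation ordering we use Assumption 4.1 of \cite{KMO}, in which the denominators are understood to be positive for large $k$.

\begin{assumption}\label{as:lyap}
For some $\delta>0$,
\[
q_k:=\sup_{n\geq k,\ \tau}\ \frac{1}{(\Sigma^\tau_k)^{2+\delta}}\sum_{i=1}^k\E|X_{n,\tau(i)}|^{2+\delta}\longrightarrow0\qquad\text{as }k\to\infty.
\]
\end{assumption}

\begin{theorem}\label{thm:asym}
Under Assumption~\ref{as:lyap}, $\varrho_\omega(\boldsymbol B_n)\to1$ as $n\to\infty$, uniformly in $\omega$.
\end{theorem}

We use Lyapunov's central limit theorem \cite[Theorem 27.3]{Bill}: if for each $k$ the variables $\xi_{k,1},\dots,\xi_{k,k}$ are independent and centered, with total variance $1$, and if $\sum_i\E|\xi_{k,i}|^{2+\delta}\to0$ for some $\delta>0$, then $\sum_i\xi_{k,i}$ converges in distribution to a standard normal variable $Z$.

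\begin{proof}[Proof of Theorem~\ref{thm:asym}]
For each $k$ choose any $n\geq k$ and any $\tau$. Then $S^\tau_k/\Sigma^\tau_k$ converges in distribution to $Z$ as $k\to\infty$. These variables have second moment $1$, so they are uniformly integrable and $\E|S^\tau_k|/\Sigma^\tau_k\to\E|Z|$. Moreover,
\begin{equation}\label{eq:maxstep}
\E\max_{i\leq k}|X_{n,\tau(i)}|\leq\Big(\sum_{i=1}^k\E|X_{n,\tau(i)}|^{2+\delta}\Big)^{1/(2+\delta)}\leq q_k^{1/(2+\delta)}\,\Sigma^\tau_k.
\end{equation}
So Lemma~\ref{lem:key} gives $\E W^\tau_{k+1}/\Sigma^\tau_k\to\E|Z|$. As the choices were arbitrary, this convergence is uniform in $n\geq k$ and $\tau$.

Let $\varepsilon\in(0,1)$. Since $\Sigma^\tau_k\geq\Sigma^{\Id}_k$, there is a $K$ such that $\E W^\tau_i\geq(1-\varepsilon)\,\E W^{\Id}_i$ for all $n\geq i>K$ and all $\tau$. Since $\E W^{\Id}_i$ is nondecreasing in $i$, the terms with $i>K$ make up at least a fraction $1-K/n$ of $\sum_{i=1}^n\E W^{\Id}_i$. By \eqref{eq:cost}, for all $n>K$ and all $\tau$,
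\[
C_\omega(\tau)\geq(1-\varepsilon)\Big(\omega\,\E W^{\Id}_n+(1-\omega)\sum_{i=K+1}^n\E W^{\Id}_i\Big)\geq(1-\varepsilon)\Big(1-\frac Kn\Big)C_\omega(\Id).
\]
Let $n\to\infty$ and then $\varepsilon\to0$.
\end{proof}

\begin{remark}
Both proofs allow $k=n$. The two theorems therefore remain true if an overtime cost $c\,\E W^\tau_{n+1}$, with $c\geq0$, is added to $C_\omega(\tau)$.
\end{remark}

\begin{remark}
The argument also gives a rate. Suppose that $\inf_{n,i}\sigma_{n,i}>0$ and $\sup_{n,i}\E|X_{n,i}|^{2+\delta}<\infty$, and let $\gamma:=\min\{\delta,1\}$. In the setting of Lyapunov's theorem, the inequality of Bikelis \cite{Bikelis} states that, for a constant $A$ depending at most on $\gamma$,
\[
\Big|\p\Big(\sum_i\xi_{k,i}\leq x\Big)-\p(Z\leq x)\Big|\leq\frac{A}{1+|x|^{2+\gamma}}\sum_i\E|\xi_{k,i}|^{2+\gamma}\qquad\text{for all }x.
\]
Integrating gives $\E|S^\tau_k|=\Sigma^\tau_k\,\E|Z|+O(k^{(1-\gamma)/2})$. As $(1-\gamma)/2\leq1/(2+\delta)$, Lemma~\ref{lem:key} and the first inequality in \eqref{eq:maxstep} give
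\[
\E W^\tau_{k+1}=\Sigma^\tau_k\,\E|Z|+O\big(k^{1/(2+\delta)}\big),
\]
uniformly in $n$ and $\tau$. Here $\Sigma^\tau_k\geq\Sigma^{\Id}_k$, and both are of order $\sqrt k$. Hence \eqref{eq:cost} yields $\varrho_\omega(\boldsymbol B_n)=1+O(n^{-\delta/(4+2\delta)})$. The rate in \cite[Remark 4.7]{KMO} is $O(n^{-\delta/(12+5\delta)})$.
\end{remark}

\section{Discussion and open questions}

Lemma~\ref{lem:key} says that, up to the size of one step, an expected waiting time depends only on the set of earlier patients. The \svf{} rule chooses these sets well for all slots at once, and this accounts for both theorems.

By Example~\ref{ex:tight} and Theorem~\ref{thm:two}, the supremum of $\varrho_\omega$ over all $\omega$ and all instances with the dilation ordering is exactly $2$. The example uses strongly skewed distributions and $\omega$ close to $1$. We do not know the worst case for a fixed $\omega$, or for symmetric distributions. It would also be interesting to find a counterpart of Lemma~\ref{lem:key} for walks with negative drift that is precise enough to treat optimally-spaced schedules.

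\appendix

\section{Calculation for Example~\ref{ex:tight}}\label{app}

Fix $m$ and let $p\to0$. Under both sequences, $W_n$ is determined by $U_1,\dots,U_{m+1}$ and $U'_{m+1}$. Say that one of these variables \emph{jumps} if it equals $1/p-1$. We split $\E W_n$ according to the jumps, using \eqref{eq:walk}.
\begin{itemize}
\item With probability tending to $1$ there is no jump. Then $X_1=\dots=X_m=-1$ and $X_{m+1}=m-1$, so $W^{\Id}_n=m-1$ and $W^\tau_n=0$.
\item For each $i\leq m+1$, the probability that only $U_i$ jumps is $p(1+o(1))$. Then one step is $1/p+O(1)$ and the others are $O(1)$, so $W_n=1/p+O(1)$. Each of these $m+1$ events contributes $1+o(1)$, under either sequence.
\item If only $U'_{m+1}$ jumps, all steps are negative and $W_n=0$.
\item Two or more jumps have probability $O(p^2)$, and $W_n=O(1/p)$ always. The contribution is $O(p)$.
\end{itemize}
Adding up, $\E W^{\Id}_n\to(m-1)+(m+1)=2m$ and $\E W^\tau_n\to m+1$.

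\end{document}
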